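\documentclass[rmp]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Carath\'eodory numbers and faces of the set of quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive operator valued measure (POVM) with $N$ outcomes in dimension $d$ is a mixture of extreme POVMs. We study the number $C(N,d)$ of extreme POVMs needed in the worst case. We prove that $C(N,d)$ has order $Nd$ for all $N\ge4$, and that the upper bound $(N-1)d+1$ of Sent\'is, Gendra, Bartlett and Doherty is asymptotically exact as $N,d\to\infty$. Four outcomes are the threshold for linear growth in $d$, since $O(\log^3 d)$ extreme POVMs suffice for three outcomes. We also show that every compact spectrahedron occurs as a face of a set of five-outcome POVMs, and as a face of a set of quantum channels with five-dimensional output.
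\end{abstract}
\maketitle

\section{Introduction}

The outcome statistics of an experiment on a $d$-dimensional quantum system are described by a \emph{positive operator valued measure (POVM)}. For $N$ outcomes this is a list $(P_1,\dots,P_N)$ of positive semidefinite operators adding up to the identity \cite{Holevo}. Choosing the apparatus at random produces a convex combination of POVMs. The measurements that cannot be obtained in this way are the extreme ones, and they are characterized by a linear independence condition on the ranges of the $P_i$ \cite{Stormer,Partha,DLP}.

Every POVM can thus be realized by drawing a classical random variable and then performing an extreme measurement. How many values must this variable take? The answer in the worst case is the Carath\'eodory number $C(N,d)$ of the set of POVMs. D'Ariano, Lo Presti and Perinotti gave a decomposition with at most $(N-1)d^2+1$ terms \cite{DLP}. Sent\'is, Gendra, Bartlett and Doherty, asking for the minimal resources that implement a measurement, improved this to
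\begin{equation}\label{upper}
C(N,d)\le (N-1)d+1
\end{equation}
in Ref.~\cite{SGBD}; see Ref.~\cite{IL} for the analogous bound for general convex cones. For two outcomes the bound (\ref{upper}) is far from the truth, since Choi and Wu \cite{CW} proved that
\begin{equation}\label{choiwu}
C(2,d)=\lfloor\log_2 d\rfloor+2 .
\end{equation}
Their saving comes from mixing projections that do not commute, and one might expect a similar saving for any number of outcomes. To our knowledge the growth of $C(N,d)$ for $N\ge3$ has remained undetermined. The only lower bounds we know of are Eq.~(\ref{choiwu}) and the classical bound $C(N,d)\ge N$.

Here we show that the exponential saving survives for three outcomes and disappears from four outcomes on. We prove that \emph{i)} $C(3,d)\le(\lfloor\log_2d\rfloor+2)^3$, that \emph{ii)} $C(4,d)\ge\lfloor d/2\rfloor+1$, and that \emph{iii)} for all $N$ and $d$
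\begin{equation}\label{lower}
C(N,d)\ge\bigl(1-3N^{-1/3}-4d^{-1/2}\bigr)\,Nd .
\end{equation}
It follows that $C(N,d)$ has order $Nd$ throughout the range $N\ge4$, and that $C(N,d)/(Nd)\to1$ when $N$ and $d$ tend to infinity at any relative rate. For $N=3$ we do not determine the exact order, which lies between $\log d$ and $\log^3d$.

The lower bounds come from explicit faces of the set of POVMs. To obtain Eq.~(\ref{lower}) we reserve a few outcomes as a \emph{buffer}. Their operators are large, and they compensate in a unique way for those changes of the other operators whose sum lies in a prescribed linear space. Since the buffer has no freedom of its own, the shape of the face is decided by the other outcomes. The same construction shows that every compact spectrahedron is a face of a set of five-outcome POVMs. This is a semidefinite counterpart of the universality of transportation polytopes found by De Loera and Onn \cite{DO}.

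The behaviour at three, four and five outcomes parallels the classification of systems of subspaces, which is of finite type for three subspaces, tame for four \cite{GP} and wild for five \cite{Brenner}. Our proofs do not need this theory. They do borrow two familiar devices: the displacement map $Y\mapsto SYS^*-Y$ of a shift $S$ \cite{KKM}, and the ampliation $B\mapsto B\otimes I$, which turns general linear constraints into rank-one constraints \cite{Azoff}.

Section~\ref{sec:prelim} fixes the notation and describes the faces of the set of POVMs. Buffers are constructed in Section~\ref{sec:buffers}, and the bounds on $C(N,d)$ are proved in Section~\ref{sec:numbers}. Section~\ref{sec:univ} contains the universality theorem and its consequences for quantum channels.

\section{The convex set of POVMs}\label{sec:prelim}

\subsection{Carath\'eodory numbers}

All Hilbert spaces are complex and finite dimensional, and inner products are linear in the second argument. For a subspace $U$ of a Hilbert space $H$, we write $\Pi_U$ for the orthogonal projection onto $U$, and $\Herm(U)$ for the real vector space of Hermitian operators on $H$ with range in $U$. The set of POVMs is
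\begin{equation}
\M(N,d)=\Bigl\{(P_1,\dots,P_N)\in\Herm(\C^d)^N:\ P_i\ge0,\ \sum_iP_i=I\Bigr\}.
\end{equation}
Zero operators are allowed. Isomorphisms of convex sets are always affine.

\begin{defi}
The Carath\'eodory number of a finite dimensional compact convex set is the least $c$ such that each of its points is a convex combination of at most $c$ extreme points. We denote by $C(N,d)$ the Carath\'eodory number of $\M(N,d)$.
\end{defi}

A convex decomposition of a point of a face uses only points of that face. The Carath\'eodory number of any face of $\M(N,d)$ is therefore a lower bound on $C(N,d)$.

\subsection{Faces and weak independence}

\begin{defi}
Subspaces $U_1,\dots,U_k$ of $H$ are \emph{weakly independent} if the sum $\Herm(U_1)+\dots+\Herm(U_k)$ is direct.
\end{defi}

It is convenient to drop the normalization. For positive semidefinite operators $A=(A_1,\dots,A_N)$ on $H$, put
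\begin{equation}
\F(A)=\Bigl\{(B_1,\dots,B_N):\ B_i\ge0,\ \ran B_i\subseteq\ran A_i,\ \sum_iB_i=\sum_iA_i\Bigr\}.
\end{equation}
The second part of the next Lemma is the standard criterion for extremality \cite{Stormer,Partha,DLP}; see also Theorem~3 of Ref.~\cite{CDS}.

\begin{lem}\label{faces}
The set $\F(A)$ is isomorphic to a face of $\M(N',d)$ whenever $N'\ge N$ and $d\ge\dim H$. A POVM is extreme if and only if the ranges of its operators are weakly independent.
\end{lem}

\begin{pf}
Let $T=\sum_iA_i$. After restricting to $\ran T$ and conjugating by $T^{-1/2}$, we may assume that $T$ is the identity on a subspace $H\subseteq\C^d$. The range of a sum of positive semidefinite operators contains the range of each term. Hence any conditions of the form $\ran P_i\subseteq R_i$ define a face of $\M(N',d)$. Take $R_1=\ran A_1\oplus H^\perp$, $R_i=\ran A_i$ for $2\le i\le N$, and $R_i=0$ for $i>N$. The resulting face is the image of $\F(A)$ under
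\[
(B_1,\dots,B_N)\mapsto(B_1+\Pi_{H^\perp},B_2,\dots,B_N,0,\dots,0).
\]

If the ranges of a POVM $P$ are weakly independent, the face $\F(P)$ consists of $P$ alone, so $P$ is extreme. Otherwise there are $D_i\in\Herm(\ran P_i)$, not all zero, with $\sum_iD_i=0$. For small $\varepsilon>0$, the POVM $P$ is then the midpoint of the distinct POVMs $(P_i\pm\varepsilon D_i)_i$.
\end{pf}

Taking $A_i=I/N$ shows that $C(N,d)$ is nondecreasing in both arguments. Since $\M(N,1)$ is a simplex with $N$ vertices, $C(N,d)\ge N$.

\section{Construction of faces}\label{sec:buffers}

\subsection{Buffers}

\begin{defi}
A real subspace $\W\subseteq\Herm(H)$ is a \emph{buffer of size $k$} if $\W=\Herm(U_1)\oplus\dots\oplus\Herm(U_k)$ for nonzero weakly independent subspaces $U_1,\dots,U_k$.
\end{defi}

At the cost of $k$ outcomes, a buffer lets us impose the normalization of a POVM only modulo $\W$.

\begin{lem}\label{buffer}
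Let $\W\subseteq\Herm(H)$ be a buffer of size $k$, and let $A_1,\dots,A_l\ge0$ be operators on $H$. Suppose that the set
\begin{equation}\label{S}
\mathcal S=\Bigl\{(B_1,\dots,B_l):\ B_j\ge0,\ \ran B_j\subseteq\ran A_j,\ \sum_j(B_j-A_j)\in\W\Bigr\}
\end{equation}
is bounded. Then $\mathcal S$ is isomorphic to a face of $\M(k+l,d)$ for every $d\ge\dim H$.
\end{lem}

\begin{pf}
For $B\in\mathcal S$ there are unique operators $D_a(B)\in\Herm(U_a)$ with
\[
\sum_j(B_j-A_j)=\sum_{a=1}^kD_a(B).
\]
They are affine functions of $B$, so there is a $\lambda$ with $\|D_a(B)\|<\lambda$ for all $a$ and all $B\in\mathcal S$. Consider the set
\[
\F=\F(\lambda\Pi_{U_1},\dots,\lambda\Pi_{U_k},A_1,\dots,A_l).
\]
If $(G,B)\in\F$, then $\sum_j(B_j-A_j)=\sum_a(\lambda\Pi_{U_a}-G_a)$. Hence $B\in\mathcal S$ and
\begin{equation}\label{G}
G_a=\lambda\Pi_{U_a}-D_a(B).
\end{equation}
Conversely, for every $B\in\mathcal S$ the operators (\ref{G}) are positive semidefinite with range $U_a$, and $(G,B)\in\F$. Thus $\F$ is isomorphic to $\mathcal S$, and Lemma~\ref{faces} applies.
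\end{pf}

\subsection{Buffers from an indefinite form}

We now construct buffers whose size does not grow with the dimension. Let $m\ge1$, let $e_0,\dots,e_m$ be the standard basis of $\C^{m+1}$, and let $H=\C^{m+1}\otimes K$ for a nonzero Hilbert space $K$. An operator $X$ on $H$ is a matrix of blocks $X_{st}$ acting on $K$. Define
\begin{equation}\label{tau}
\tau:\Herm(H)\to\Herm(K),\qquad \tau(X)=X_{11}+\dots+X_{mm}-X_{00}.
\end{equation}

\begin{lem}\label{signed}
The kernel of $\tau$ is a buffer of size $(m+1)^2-1$. Moreover, let $V_0,\dots,V_m$ be linear maps from a nonzero Hilbert space $L$ to $K$, and suppose that
\begin{equation}\label{Theta}
\Theta(Y)=\sum_{s=1}^mV_sYV_s^*-V_0YV_0^*
\end{equation}
is injective on $\Herm(L)$. Then $\tau^{-1}(\ran\Theta)$ is a buffer of size $(m+1)^2$.
\end{lem}

\begin{pf}
Let $J=\diag(-1,1,\dots,1)$. Consider the vectors $v=e^{i\theta}e_0+u$, where $u$ is a unit vector orthogonal to $e_0$. They satisfy $\tr(Jvv^*)=0$. If a Hermitian matrix $G$ is orthogonal to all the matrices $vv^*$, then
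\[
G_{00}+\langle u,Gu\rangle+2\operatorname{Re}\bigl(e^{-i\theta}\langle e_0,Gu\rangle\bigr)=0
\]
for all $\theta$ and $u$. This forces $\langle e_0,Gu\rangle=0$ and $\langle u,Gu\rangle=-G_{00}$, so $G$ is a multiple of $J$. The matrices $vv^*$ therefore span the hyperplane $J^\perp$.

Choose among them a basis $v_av_a^*$ of $J^\perp$, and put $U_a=v_a\otimes K$. Then $\Herm(U_a)=v_av_a^*\otimes\Herm(K)$. Since $\tau(G\otimes Y)=\tr(JG)\,Y$, we obtain
\[
\bigoplus_a\Herm(U_a)=J^\perp\otimes\Herm(K)=\ker\tau .
\]

For the second statement let $V=\sum_se_s\otimes V_s:L\to H$. Every element of $\Herm(\ran V)$ has the form $VYV^*$ with $Y\in\Herm(L)$, and $\tau(VYV^*)=\Theta(Y)$. Thus $\tau$ maps $\Herm(\ran V)$ bijectively onto $\ran\Theta$, which gives $\tau^{-1}(\ran\Theta)=\ker\tau\oplus\Herm(\ran V)$.
\end{pf}

\section{Carath\'eodory numbers of POVMs}\label{sec:numbers}

\subsection{Case of three outcomes}

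With three outcomes, extremality can be tested on pairs.

\begin{lem}\label{three}
Three subspaces $R_1,R_2,R_3$ with pairwise trivial intersections are weakly independent.
\end{lem}

\begin{pf}
Let $D_1+D_2+D_3=0$ with $D_i\in\Herm(R_i)$. The addition map $V$ from the external direct sum $R_1\oplus R_2$ to $H$ is injective, so $V^*$ is surjective. Hence $D_1+D_2=V(D_1\oplus D_2)V^*$ has range $\ran D_1+\ran D_2$. This range lies in $R_3$. Therefore $\ran D_i\subseteq R_i\cap R_3=0$ for $i=1,2$, and all three operators vanish.
\end{pf}

\begin{thm}[Three outcomes]\label{thm3}
For every $d$ one has $C(3,d)\le(\lfloor\log_2d\rfloor+2)^3$.
\end{thm}

\begin{pf}
Put $c=\lfloor\log_2d\rfloor+2$. Let $P$ be a POVM, fix two outcomes $i\ne j$, and let $T=P_i+P_j$. On $\ran T$ we can write $P_i=T^{1/2}ET^{1/2}$ with $0\le E\le I$. By the theorem of Choi and Wu (Lemma~\ref{CW} in the Appendix), $E$ is a convex combination of at most $c$ projections $\Pi$, with positive weights. For each of them replace $P_i$ and $P_j$ by
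\[
T^{1/2}\Pi\,T^{1/2}\qquad\text{and}\qquad T^{1/2}(I-\Pi)\,T^{1/2},
\]
and keep the third operator. This writes $P$ as a mixture of at most $c$ POVMs in which the ranges of outcomes $i$ and $j$ intersect trivially.

All these POVMs lie in $\F(P)$, so no range has grown, and an intersection that was trivial stays trivial. Apply the step to the pair $(1,2)$, then to the pair $(1,3)$ in each resulting POVM, and then to the pair $(2,3)$. We obtain at most $c^3$ POVMs, which are extreme by Lemmas~\ref{faces} and~\ref{three}.
\end{pf}

\subsection{Case of four outcomes}

Lemma~\ref{three} fails for four subspaces, because four qubit projections with coplanar Bloch vectors are linearly dependent. We use a direct sum of such examples in which the summands cannot be coupled.

\begin{thm}[Four outcomes]\label{thm4}
The set $\M(4,d)$ has a face isomorphic to a cube of dimension $\lfloor d/2\rfloor$. Hence $C(4,d)\ge\lfloor d/2\rfloor+1$.
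\end{thm}

\begin{pf}
We may assume $q=\lfloor d/2\rfloor\ge1$. For $|z|=1$ let $v(z)=e_0+ze_1\in\C^2$ and $p(z)=v(z)v(z)^*$. The matrices $p_a=p(e^{2\pi ia/3})$, $a=1,2,3$, form a basis of the Hermitian $2\times2$ matrices with equal diagonal entries. Choose distinct points $z_1,\dots,z_q$ on the unit circle, and write
\[
p(z_j)=\sum_{a=1}^3\gamma_{ja}p_a .
\]
Taking traces gives $\sum_a\gamma_{ja}=1$. Let $k_1,\dots,k_q$ be an orthonormal basis of $\C^q$, and define $V:\C^q\to\C^2\otimes\C^q$ by $Vk_j=v(z_j)\otimes k_j$. Put $A_a=p_a\otimes I$ for $a=1,2,3$, and $A_4=VV^*$.

The elements of $\F(A)$ have the form $B_a=p_a\otimes(I+Y_a)$ and $B_4=V(I+Y)V^*$, where $Y_a\ge-I$, $Y\ge-I$ and
\begin{equation}\label{four}
VYV^*+\sum_ap_a\otimes Y_a=0 .
\end{equation}
The two diagonal blocks of each $p_a\otimes Y_a$ are equal. Those of $VYV^*$ are $Y$ and $ZYZ^*$, with $Z=\diag(z_1,\dots,z_q)$. So Eq.~(\ref{four}) implies that $Y$ commutes with $Z$, that is, $Y=\diag(y_1,\dots,y_q)$. For such $Y$, Eq.~(\ref{four}) says exactly that $Y_a=-\diag(\gamma_{1a}y_1,\dots,\gamma_{qa}y_q)$.

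The positivity conditions now read $y_j\ge-1$ and $\gamma_{ja}y_j\le1$. For each $j$ some $\gamma_{ja}$ is positive, so these conditions confine each $y_j$ separately to a compact interval with $0$ in its interior. Thus $\F(A)$ is isomorphic to a $q$-dimensional cube, and Lemma~\ref{faces} applies. The finitely many convex hulls of at most $q$ vertices have volume zero, so they do not cover the cube.
\end{pf}

\subsection{General case}

For many outcomes we use a buffer that absorbs every constraint on a large subspace except the trace.

\begin{lem}\label{trace}
Let $\W\subseteq\Herm(H)$ be a buffer of size $k$, and let $R\subseteq H$ be a nonzero subspace such that
\begin{equation}\label{traceless}
\W\cap\Herm(R)=\{X\in\Herm(R):\ \tr X=0\}.
\end{equation}
Then $C(N,d)\ge(N-k)\dim R$ for all $N>k$ and $d\ge\dim H$.
\end{lem}

\begin{pf}
Apply Lemma~\ref{buffer} with $l=N-k$ and $A_1=\dots=A_l=\Pi_R$. The set (\ref{S}) consists of all $l$-tuples of positive semidefinite operators on $R$ with total trace $l\dim R$, and is bounded. By the spectral theorem, each of its extreme points has exactly one nonzero entry, which has rank one. The point $(\Pi_R,\dots,\Pi_R)$ has total rank $l\dim R$. Since rank is subadditive, it is not a mixture of fewer than $l\dim R$ extreme points.
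\end{pf}

\begin{lem}\label{bounds}
For $d\ge2$ and $N\ge d^2$,
\begin{equation}\label{boundA}
C(N,d)\ge(N-d^2+1)(d-1).
\end{equation}
For integers $m\ge2$ and $q\ge1$, and for $N>(m+1)^2$ and $d\ge(m+1)(q+1)$,
\begin{equation}\label{boundB}
C(N,d)\ge\bigl(N-(m+1)^2\bigr)\,mq .
\end{equation}
\end{lem}

\begin{pf}
For Eq.~(\ref{boundA}) take $m=d-1$, $K=\C$ and the buffer $\W=\ker\tau$ of Lemma~\ref{signed}. With $R=\spn(e_1,\dots,e_m)$, the map $\tau$ is the trace on $\Herm(R)$, so Eq.~(\ref{traceless}) holds.

For Eq.~(\ref{boundB}) let $K$ have the orthonormal basis $k_0,\dots,k_q$, and let $L=\spn(k_1,\dots,k_q)$. Define $S:L\to L$ by $Sk_1=0$ and $Sk_j=k_{j-1}$ for $j\ge2$. As $S$ is nilpotent, the map
\[
\Delta(Y)=SYS^*-Y
\]
is a bijection of $\Herm(L)$. From $S^*S=\Pi_L-k_1k_1^*$ we get
\begin{equation}\label{leak}
\tr\Delta(Y)=-\langle k_1,Yk_1\rangle .
\end{equation}
In Lemma~\ref{signed} let $V_0$ be the inclusion of $L$ in $K$, let $V_1=S$ and $V_2=k_0k_1^*$, and let the remaining $V_s$ be zero. Then
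\[
\Theta(Y)=\Delta(Y)+\langle k_1,Yk_1\rangle\,k_0k_0^* .
\]
This map is injective, because its compression to $L$ is $\Delta$. By Eq.~(\ref{leak}), $\Theta(Y)$ lies in $\Herm(L)$ exactly when $\Delta(Y)$ is traceless, and in that case $\Theta(Y)=\Delta(Y)$. Since $\Delta$ is onto, $\ran\Theta\cap\Herm(L)$ is the space of all traceless elements of $\Herm(L)$.

Now take the buffer $\W=\tau^{-1}(\ran\Theta)$, of size $(m+1)^2$, and the subspace $R=\spn(e_1,\dots,e_m)\otimes L$, of dimension $mq$. For $X\in\Herm(R)$ we have $\tau(X)\in\Herm(L)$ and $\tr\tau(X)=\tr X$. So Eq.~(\ref{traceless}) holds again. In both cases Lemma~\ref{trace} gives the stated bound.
\end{pf}

\begin{thm}[Growth of the Carath\'eodory number]\label{main}
For all $N$ and $d$,
\begin{equation}\label{both}
\bigl(1-3N^{-1/3}-4d^{-1/2}\bigr)Nd\ \le\ C(N,d)\ \le\ (N-1)d+1 .
\end{equation}
Moreover, there is an absolute constant $c>0$ such that $C(N,d)\ge c\,Nd$ for all $N\ge4$ and $d\ge1$.
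\end{thm}

\begin{pf}
The upper bound is Lemma~\ref{chain} in the Appendix. Let $x=\min\{N^{1/3},d^{1/2}\}$ and $M=\lfloor x\rfloor$. If $M\le2$, the left side of Eq.~(\ref{both}) is negative. If $M\ge3$, put $m=M-1$ and $q=\lfloor d/M\rfloor-1$. Since $N\ge M^3$ and $d\ge M^2$, Eq.~(\ref{boundB}) applies, and $q>d/M-2>0$. Therefore
\[
\frac{C(N,d)}{Nd}\ge\Bigl(1-\frac{M^2}{N}\Bigr)\Bigl(1-\frac1M\Bigr)\Bigl(1-\frac{2M}{d}\Bigr)\ge1-N^{-1/3}-\frac1M-2d^{-1/2}.
\]
From $x<M+1\le4M/3$ we get $1/M\le\frac43(N^{-1/3}+d^{-1/2})$, and Eq.~(\ref{both}) follows.

For $N\ge12^3$ and $d\ge16^2$ this gives $C(N,d)\ge Nd/2$. For $4\le N<12^3$, Theorem~\ref{thm4} gives $C(N,d)\ge d/2$. For $d<16^2$ we have $C(N,d)\ge N$. These three bounds together prove the last statement.
\end{pf}

\begin{rem}{\em
The algorithm of Ref.~\cite{SGBD} produces extreme rank-one POVMs, each followed by a deterministic relabeling of its outcomes. Such a relabeled POVM need not be extreme, so this model has more building blocks than ours. The bound (\ref{boundA}) holds in that model too. Indeed, every POVM in the face used there has $d^2-1$ nonzero buffer operators, by Eq.~(\ref{G}). An extreme rank-one POVM has at most $d^2$ nonzero operators, by Lemma~\ref{faces}. If its relabeling lies in the face, the outcomes outside the buffer therefore have total rank at most one, and the count in Lemma~\ref{trace} is unchanged. So the algorithm is asymptotically optimal in its own model when $d\to\infty$ and $N/d^2\to\infty$.}
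\end{rem}

\section{Universality}\label{sec:univ}

\subsection{Five-outcome measurements}

A \emph{spectrahedron} is a convex set isomorphic to the intersection of a cone of positive semidefinite matrices with an affine subspace. Every face of $\M(N,d)$ is a compact spectrahedron. To prove a converse for $N=5$, we first encode an arbitrary system of linear constraints in a single polynomial identity.

Let $E$ be the space of complex $p\times(p+1)$ matrices, with the inner product $\langle f,g\rangle=\tr(f^*g)$. For $B\in\Herm(\C^p)$ let $\widehat B\in\Herm(E)$ be left multiplication by $B$. Note that $\widehat B\ge0$ if and only if $B\ge0$.

\begin{lem}\label{curve}
Let $\K\subseteq\Herm(\C^p)$ be a real subspace, and let $\widehat\K=\{\widehat B:B\in\K\}$. There are polynomials $f(z)$ and $g(z)$ with coefficients in $E$ such that, for $Y\in\Herm(E)$,
\begin{equation}\label{identity}
Y\in\widehat\K\quad\Longleftrightarrow\quad\operatorname{Re}\langle f(z),Yg(z)\rangle=0\ \text{ for all }|z|=1 .
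\end{equation}
\end{lem}

\begin{pf}
Let $\K^\perp$ be the orthogonal complement of $\K$ in $\Herm(\C^p)$, and let $\adj$ denote the adjugate matrix. For $t=(f,h,Z)$ in the real vector space $E\times E\times\K^\perp$ put
\[
g_t=\det(ff^*)\,h+(Z-hf^*)\adj(ff^*)\,f,\qquad \ell_t(Y)=\operatorname{Re}\langle f,Yg_t\rangle .
\]
Then $g_tf^*=\det(ff^*)Z$, and hence
\begin{equation}\label{ell}
\ell_t(\widehat B)=\det(ff^*)\tr(BZ)\qquad\text{for all }B\in\Herm(\C^p).
\end{equation}
In particular, every $\ell_t$ vanishes on $\widehat\K$.

Conversely, suppose that $\ell_t(Y)=0$ for all $t$. Fix a unit vector $\beta\in\C^{p+1}$, and let $E_\beta=\{x\beta^*:x\in\C^p\}$. Its orthogonal complement is $\{f:f\beta=0\}$, in which the matrices of rank $p$ are dense. Take such an $f$ of rank $p$, any $h\in E_\beta$, and $Z=0$. Then $hf^*=0$, so $g_t=\det(ff^*)h$ with $\det(ff^*)>0$. Using both $h$ and $ih$, we find $\langle f,Yh\rangle=0$. Thus $Y$ leaves $E_\beta$ invariant. Being Hermitian, $Y$ commutes with the projection $f\mapsto f\beta\beta^*$ onto $E_\beta$. These projections span all right multiplications, so $Y=\widehat B$ for some Hermitian $B$. By Eq.~(\ref{ell}), $B\in\K$.

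So $\widehat\K$ is the common kernel of the functionals $\ell_t$. As $\Herm(E)$ is finite dimensional, finitely many parameters $t_1,\dots,t_n$ already give this common kernel. Interpolate them by a trigonometric polynomial $t(\theta)$ with values in $E\times E\times\K^\perp$. Both $f$ and $g_t$ are polynomials in the real coordinates of $t$, so along this curve they are Laurent polynomials in $z=e^{i\theta}$. Multiplying both by the same large power of $z$ makes them polynomials and does not change $\langle f,Yg_t\rangle$.
\end{pf}

\begin{thm}[Universality of five outcomes]\label{univ}
Every nonempty compact spectrahedron is isomorphic to a face of $\M(5,d)$ for some $d$.
\end{thm}

\begin{pf}
The case of a single point is clear. Otherwise choose an element $A$ of maximal rank in the spectrahedron. Its range contains the ranges of all other elements. After restricting to this range, the spectrahedron takes the form
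\[
\mathcal S_0=\{B\in\Herm(\C^p):\ B\ge0,\ B-A\in\K\},
\]
with $A$ positive definite and $\K$ a real subspace. Since $\mathcal S_0$ is bounded, $\K$ contains no nonzero positive semidefinite matrix. Let $f,g$ be given by Lemma~\ref{curve}, and let $q\ge1$ bound their degrees. Let $K$ have the orthonormal basis $k_0,\dots,k_q$, and put
\[
\omega(z)=\sum_{j=0}^qz^jk_j,\qquad H=\C^2\otimes K .
\]

We first construct a buffer of size four. Let $L=\spn(k_1,\dots,k_q)$, and let $S$ be the shift on $K$ with $Sk_0=0$ and $Sk_j=k_{j-1}$ for $j\ge1$. The map $\Theta(X)=SXS^*-X$ from $\Herm(L)$ to $\Herm(K)$ has the form (\ref{Theta}) with $m=1$. It is injective because $S$ is nilpotent. On the unit circle $S^*\omega(z)=z^{-1}\Pi_L\omega(z)$, so $\ran\Theta$ is contained in
\[
\mathcal N=\{X\in\Herm(K):\ \langle\omega(z),X\omega(z)\rangle=0\ \text{ for all }|z|=1\}.
\]
The map $X\mapsto\langle\omega,X\omega\rangle$ is onto the real trigonometric polynomials of degree at most $q$. Hence $\dim\mathcal N=(q+1)^2-(2q+1)=q^2$, and $\ran\Theta=\mathcal N$. By Lemma~\ref{signed}, $\W=\tau^{-1}(\mathcal N)$ is a buffer of size four.

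The fifth outcome carries the spectrahedron. Define $T_0,T_1:E\to K$ by comparing coefficients in
\[
T_1^*\omega(z)=f(z)+g(z),\qquad T_0^*\omega(z)=f(z)-g(z),
\]
and let $T=e_0\otimes T_0+e_1\otimes T_1:E\to H$. For $Y\in\Herm(E)$ we have
\[
\langle\omega,\tau(TYT^*)\,\omega\rangle=\langle f+g,Y(f+g)\rangle-\langle f-g,Y(f-g)\rangle=4\operatorname{Re}\langle f,Yg\rangle .
\]
By Eq.~(\ref{identity}), $TYT^*\in\W$ if and only if $Y\in\widehat\K$. In particular $T$ is injective, since $Ty=0$ puts the positive semidefinite operator $yy^*$ in $\widehat\K$.

Apply Lemma~\ref{buffer} with $l=1$ and $A_1=T\widehat AT^*$, whose range is $\ran T$. The set (\ref{S}) is
\[
\{TYT^*:\ Y\ge0,\ Y-\widehat A\in\widehat\K\}=\{T\widehat BT^*:\ B\in\mathcal S_0\}.
\]
It is bounded and isomorphic to $\mathcal S_0$. So $\mathcal S_0$ is isomorphic to a face of $\M(5,2q+2)$.
\end{pf}

\subsection{Quantum channels}

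Let $\mathcal C(a,b)$ be the convex set of completely positive trace preserving maps from $a\times a$ matrices to $b\times b$ matrices. Our faces can be transferred to these sets.

\begin{lem}\label{embed}
For every odd prime $p$ and every $d$, the set $\M(p,d)$ is isomorphic to a face of $\mathcal C(pd,p)$.
\end{lem}

\begin{pf}
Let $X$ and $Z$ be the cyclic shift and the clock matrix on $\C^p$, so that the $p^2$ products $X^rZ^s$ are linearly independent. Put $W_a=X^aZ^{a^2}$ for $a\in\mathbb Z_p$. The product $W_b^*W_a$ is a nonzero multiple of $X^{a-b}Z^{a^2-b^2}$. For $a\ne b$, the pair $(a-b,a^2-b^2)$ determines $a$ and $b$. Hence the identity and the operators $W_b^*W_a$ with $a\neq b$ are linearly independent.

Let $k_1,\dots,k_d$ be an orthonormal basis of $\C^d$, and let $K_{aj}=W_a\otimes k_j^*:\C^p\otimes\C^d\to\C^p$. The channels whose Kraus operators lie in the span of the $K_{aj}$ form a face, because this is a condition on the range of the Choi matrix \cite{Choi}. They are the trace preserving maps of the form
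\[
\Phi(\rho)=\sum_{a,b,j,l}c_{aj,bl}\,K_{aj}\,\rho\,K_{bl}^*,
\]
where the matrix $c\ge0$ is uniquely determined by $\Phi$. Trace preservation reads
\[
\sum_{a,b}W_b^*W_a\otimes\sum_{j,l}c_{aj,bl}\,k_lk_j^*=I\otimes I .
\]
By linear independence, this holds exactly when the blocks of $c$ with $a\ne b$ vanish and the diagonal blocks add up to $I$. The diagonal blocks thus range over $\M(p,d)$.
\end{pf}

Combining Lemma~\ref{embed} with Theorems~\ref{thm4}, \ref{main} and~\ref{univ} gives the following.

\begin{cor}\label{channels}
Every nonempty compact spectrahedron is isomorphic to a face of $\mathcal C(a,5)$ for some $a$. The Carath\'eodory number of $\mathcal C(5d,5)$ is at least $\lfloor d/2\rfloor+1$. For an odd prime $p$, that of $\mathcal C(pd,p)$ is at least $(1-3p^{-1/3}-4d^{-1/2})\,pd$.
\end{cor}

\begin{rem}{\em
Audenaert and Ruskai conjectured that every channel in $\mathcal C(a,b)$ is a mixture of $b$ channels from the \emph{closure} of the set of extreme channels \cite{Ruskai}. Our results do not decide this conjecture. Corollary~\ref{channels} shows that without the closure, no bound depending only on the output dimension can hold.}
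\end{rem}

\appendix

\section{The linear upper bound}

This Appendix and the next contain proofs of the two known upper bounds used above. The first follows the subtraction argument of Refs.~\cite{SGBD,IL}, in a form that needs no relabeling of outcomes.

\begin{lem}\label{chain}
A POVM $P\in\M(N,d)$ with $r=\sum_i\rank P_i$ is a mixture of at most $r-d+1$ extreme POVMs. In particular $C(N,d)\le(N-1)d+1$.
\end{lem}

\begin{pf}
Every POVM has $r\ge d$, so the claim holds when $P$ is extreme. Otherwise we use induction on $r$. Choose an extreme point $Q$ of the face $\F(P)$, and let $\lambda$ be the largest number with $\lambda Q_i\le P_i$ for all $i$. Then $\lambda>0$ because $\ran Q_i\subseteq\ran P_i$, and $\lambda<1$ because $Q\ne P$. The POVM $P'=(P-\lambda Q)/(1-\lambda)$ lies in $\F(P)$. If it had the same ranges as $P$, then $\lambda$ could be increased. So its total rank is at most $r-1$, and the claim follows from $P=\lambda Q+(1-\lambda)P'$.
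\end{pf}

\section{Mixtures of projections}

The following is the upper bound in the theorem of Choi and Wu \cite{CW}.

\begin{lem}\label{CW}
An operator $0\le E\le I$ on $\C^d$ is a convex combination of at most $\lfloor\log_2d\rfloor+2$ orthogonal projections.
\end{lem}

\begin{pf}
Let $n(E)$ be the number of eigenvalues of $E$ in $(0,1)$, counted with multiplicity, and suppose $n=n(E)\ge1$. We find $\lambda\in(0,1/2]$ and a projection $\Pi$ such that
\[
E=\lambda\Pi+(1-\lambda)E',\qquad 0\le E'\le I,\qquad n(E')\le\lfloor n/2\rfloor .
\]
After at most $\lfloor\log_2d\rfloor+1$ such steps the remainder is a projection, which proves the Lemma.

Order the eigenvalues $x_1,\dots,x_n\in(0,1)$ so that $\delta_j=\min\{x_j,1-x_j\}$ is nondecreasing, and put $\lambda=\delta_{\lceil n/2\rceil}$. We define $\Pi$ blockwise in an eigenbasis of $E$. On the eigenspaces for $0$ and $1$, take $\Pi=E$. If $n$ is odd, the middle eigenvalue is $\lambda$ or $1-\lambda$. Taking $\Pi=1$ or $\Pi=0$ on its eigenvector, respectively, gives $E'$ the eigenvalue $0$ or $1$ there.

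Pair each remaining index $j\le n/2$ with $n+1-j$. On the corresponding plane $E=\diag(a,b)$, where $\min\{a,1-a\}\le\lambda$ and $\lambda\le b\le1-\lambda$. Replacing $E,\Pi,E'$ by $I-E,I-\Pi,I-E'$ on this plane if necessary, we may assume $a\le\lambda$. At the two coordinate projections, $\det(E-\lambda\Pi)$ takes the values $(a-\lambda)b\le0$ and $a(b-\lambda)\ge0$. By continuity it vanishes at some rank-one projection $\Pi$. The eigenvalues of $E-\lambda\Pi$ are then $0$ and $a+b-\lambda\in[0,1-\lambda]$. So on each of the $\lfloor n/2\rfloor$ planes we have $0\le E'\le I$, with at most one eigenvalue in $(0,1)$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Holevo} A.~S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).

\bibitem{Stormer} E. St{\o}rmer, Positive linear maps of C*-algebras, in \emph{Foundations of Quantum Mechanics and Ordered Linear Spaces}, Lecture Notes in Physics \textbf{29} (Springer, Berlin, 1974), p.~85.

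\bibitem{Partha} K.~R. Parthasarathy, Extremal decision rules in quantum hypothesis testing, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{2}, 557 (1999).

\bibitem{DLP} G.~M. D'Ariano, P. Lo Presti and P. Perinotti, Classical randomness in quantum measurements, J. Phys. A \textbf{38}, 5979 (2005); arXiv:quant-ph/0408115.

\bibitem{SGBD} G. Sent\'is, B. Gendra, S.~D. Bartlett and A.~C. Doherty, Decomposition of any quantum measurement into extremals, J. Phys. A \textbf{46}, 375302 (2013); arXiv:1306.0349.

\bibitem{IL} M. Ito and B.~F. Louren\c{c}o, A bound on the Carath\'eodory number, Linear Algebra Appl. \textbf{532}, 347 (2017); arXiv:1608.07170.

\bibitem{CW} M.-D. Choi and P.~Y. Wu, Convex combinations of projections, Linear Algebra Appl. \textbf{136}, 25 (1990).

\bibitem{DO} J.~A. De Loera and S. Onn, All linear and integer programs are slim 3-way transportation programs, SIAM J. Optim. \textbf{17}, 806 (2006).

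\bibitem{GP} I.~M. Gelfand and V.~A. Ponomarev, Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space, Colloq. Math. Soc. J\'anos Bolyai \textbf{5}, 163 (1972).

\bibitem{Brenner} S. Brenner, Endomorphism algebras of vector spaces with distinguished sets of subspaces, J. Algebra \textbf{6}, 100 (1967).

\bibitem{KKM} T. Kailath, S.-Y. Kung and M. Morf, Displacement ranks of matrices and linear equations, J. Math. Anal. Appl. \textbf{68}, 395 (1979).

\bibitem{Azoff} E.~A. Azoff, On finite rank operators and preannihilators, Mem. Amer. Math. Soc. \textbf{64}, no.~357 (1986).

\bibitem{CDS} G. Chiribella, G.~M. D'Ariano and D. Schlingemann, Barycentric decomposition of quantum measurements in finite dimensions, J. Math. Phys. \textbf{51}, 022111 (2010); arXiv:0807.4803.

\bibitem{Choi} M.-D. Choi, Completely positive linear maps on complex matrices, Linear Algebra Appl. \textbf{10}, 285 (1975).

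\bibitem{Ruskai} M.~B. Ruskai, Some open problems in quantum information theory, arXiv:0708.1902.

\end{thebibliography}

\end{document}
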